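\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Corollary]{cor}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Two-Dimensional Reed-Solomon Codes with Optimal Insertion and Deletion Distance from Reciprocals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Insertions and deletions (insdel errors) shift the symbols of a word, so the ability of a Reed-Solomon code to correct them depends on its evaluation points. In dimension $2$ and length $n\geq 3$, the minimum insdel distance is at most $2n-4$. Do Duc, Liu, Tjuawinata and Xing constructed one family of codes that approaches this bound and another that attains it.

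We give a short proof of both results, valid over every finite field. In large characteristic the evaluation points are simply $1/(n^4+1),\dots,1/(n^4+n)$, and otherwise they are the polynomial analogue of these numbers. The proof consists of one identity and one congruence, and it quotes no outside result. With reciprocals of primes, the same argument gives distance $2n-4$ and length $\Omega(q^{1/4}/\log q)$ over every large prime field $\F_q$. The best length previously known to us for these fields has order $q^{1/5}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A channel that inserts or deletes symbols leaves the receiver unsure of the position from which each symbol came. Errors of this kind, called insdel errors, occur for example in DNA storage. The insdel distance of two words is the least number of such errors that turns one into the other, and a code of minimum insdel distance $d$ corrects fewer than $d/2$ of them.

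All Reed-Solomon codes of a given length and dimension have the same Hamming distance, but their insdel distances vary widely. In dimension $2$ and length $n\geq3$, the largest possible value is $2n-4$. The purpose of this paper is to reach that value by as simple an argument as we can.

\subsection{Previous results}

Tonien and Safavi-Naini~\cite{TS} constructed Reed-Solomon codes that correct a number of deletions logarithmic in the length. Do Duc, Liu, Tjuawinata and Xing~\cite{DLTX} showed that $d\leq 2n-2k$ for dimension $2\leq k<n$ when $q\geq n^2$. Their main results are the following two statements on $2$-dimensional Reed-Solomon codes over $\F_q$, where $q$ is a power of a prime $p$.

\begin{itemize}
\item[(A)] \cite[Theorem 2]{DLTX} Given $\epsilon>0$ and $q$ large, there is an explicit code with $n=\exp((\log q)^\epsilon)$ and $d\geq 2(1-\epsilon)n+O(1/\epsilon^2)$.
\item[(B)] \cite[Theorem 3]{DLTX} If $q-1$ has a nontrivial divisor $f$ that is proportional to $\log q$ and satisfies $(\sqrt{14})^f<p^{\mathrm{ord}_f(p)}$, then there is a code with $n=\Theta(\sqrt{\log q})$ and $d=2n-4$.
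\end{itemize}

\noindent Only $\epsilon<1$ matters in (A), since $n\leq q$ and the bound on $d$ has no content for $\epsilon=1$. Statement (A) is proved by an induction over subfields with a long case analysis. The proof of (B) relies on bounds for cyclotomic numbers, Singer difference sets and Bertrand's postulate.

Several other routes to $d=2n-4$ have since been found. Chen and Zhang~\cite{CZ} used powers of a primitive element of a very large extension field, and they also removed the assumption $q\geq n^2$ from the upper bound. Con, Shpilka and Tamo~\cite{CST1} gave a nonconstructive proof, as well as a construction from Sidon spaces with $q=O(n^4)$ in characteristic $3$. In~\cite{CST2} they reached the optimal order $q=O(n^3)$ over the fields $\F_{r^3}$, by solving a system of three polynomial equations in six unknowns. Recently Qiu, Zhu, Li and Ling~\cite{QZLL} used cross-ratios to obtain length $r+1$ over $\F_{r^3}$ from a M\"obius image of the projective line over $\F_r$.

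These explicit constructions all need a proper subfield. Hence they do not cover prime fields, which (B) allows. Liu and Xing~\cite{LX} treat every $q>n(n-1)^2(n-2)^2/4$, through a criterion based on automorphisms of the rational function field. Their points are the output of a polynomial-time procedure and are not given by a formula.

\subsection{Our results}

Our first result gives the evaluation points in closed form over every sufficiently large field.

\begin{restatable}{thm}{mainone}\label{main1}
Let $n\geq 3$, let $q=p^s$ with $p$ prime, and write $\F_q=\F_p(\theta)$. In each of the following cases, the $2$-dimensional Reed-Solomon code over $\F_q$ with evaluation points $\alpha_1,\dots,\alpha_n$ has minimum insdel distance $2n-4$.
\begin{itemize}
\item[(a)] $p\geq 2n^{10}$ and $\alpha_i=1/(n^4+i)$.
\item[(b)] $s\geq 10m+3$ for an integer $m\geq0$ and $\alpha_i=1/(\theta^{4m+1}+h_i(\theta))$, where $h_1,\dots,h_n\in\F_p[t]$ are any distinct polynomials of degree at most $m$.
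\end{itemize}
At least one of the two cases is available whenever $q\geq 4n^{20}$.
\end{restatable}

Both (A) and (B) follow at once, with the exact distance in (A) and with no divisor condition in (B).

\begin{restatable}{cor}{maincor}\label{cor}
There are explicit $2$-dimensional Reed-Solomon codes over $\F_q$ with the following parameters.
\begin{itemize}
\item[(A)] For fixed $0<\epsilon<1$ and $C>0$, and for every sufficiently large prime power $q$,
\[
n=\lfloor\exp((\log q)^\epsilon)\rfloor\quad\text{and}\quad d=2n-4\geq 2(1-\epsilon)n+C/\epsilon^2 .
\]
\item[(B)] For every prime power $q\geq3$, $n=\Theta(\sqrt{\log q})$ and $d=2n-4$.
\end{itemize}
\end{restatable}

The exponents in Theorem~\ref{main1} are chosen for simplicity and are weaker than those of~\cite{LX,CST2}. The value of the theorem lies in its formula and its proof. The proof needs no search for the points, no subfield structure and no equation solving: it reduces a single identity modulo one of the denominators. If we allow two textbook estimates on the number of primes, the same argument gives much longer codes. Logarithms are natural throughout.

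\begin{restatable}{thm}{maintwo}\label{main2}
Let $n\geq3$ and let $q=p^s$ with $p$ prime. Suppose that
\[
\text{(a)}\ \ s=1\ \text{ and }\ n\leq \frac{q^{1/4}}{12\log q},
\qquad\text{or}\qquad
\text{(b)}\ \ s\geq3\ \text{ and }\ n\leq\frac{q^{1/4}}{2\sqrt p\,\log q}.
\]
Then there is an explicit $2$-dimensional Reed-Solomon code over $\F_q$ of length $n$ and minimum insdel distance $2n-4$.
\end{restatable}

For large prime fields, this improves on the length of order $q^{1/5}$ obtained in~\cite{LX}.

We borrow the following ideas. Comparing ratios of differences of evaluation points is the standard first step; see~\cite{CST1,QZLL}. Lifting an equation out of $\F_q$ is used in~\cite{DLTX}, where the lift is to $\mathbb{C}$, and in~\cite{CST1}, where it is to a polynomial ring. Lifting a congruence between reciprocals of small integers or primes, and then arguing by divisibility, is Karatsuba's method for Kloosterman sums~\cite{Kar}; see also~\cite{BG}, and~\cite{SZ} for the polynomial setting. Finally, the case $m=0$ of Theorem~\ref{main1}(b) is a M\"obius image of a subfield. Such sets are the subject of~\cite{QZLL}, which is the closest earlier construction, and we claim no novelty for that case. What we add is the divisibility argument of Lemma~\ref{key}, which makes the subfield unnecessary.

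\subsection{Organization}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:frame} contains the upper bound and the lemma behind both constructions. Theorem~\ref{main1} and Corollary~\ref{cor} are proved in Section~\ref{sec:constr1}, which completes the proof of (A) and (B). Section~\ref{sec:constr2} proves Theorem~\ref{main2}.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}
The insdel distance $d(\mathbf{u},\mathbf{v})$ of two words is the least number of single-symbol insertions and deletions that turns $\mathbf{u}$ into $\mathbf{v}$. The minimum insdel distance $d$ of a code is the least distance between two distinct codewords.
\end{defn}

\begin{defn}
Let $\alpha_1,\dots,\alpha_n\in\F_q$ be distinct and let $k\leq n$. The $k$-dimensional Reed-Solomon code with these evaluation points consists of the words $\mathbf{c}_f=(f(\alpha_1),\dots,f(\alpha_n))$, where $f\in\F_q[x]$ has degree less than $k$.
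\end{defn}

We recall the usual formula for the distance, together with its proof.

\begin{lemma}\label{lcs}
If $\mathbf{u},\mathbf{v}\in\F_q^n$ have a longest common subsequence of length $\ell$, then $d(\mathbf{u},\mathbf{v})=2n-2\ell$.
\end{lemma}

\begin{proof}
We can delete $n-\ell$ symbols to reach the subsequence and then insert $n-\ell$ symbols to reach $\mathbf{v}$. Conversely, a transformation with $j$ deletions also has $j$ insertions. At least $n-j$ symbols of $\mathbf{u}$ survive it, and they form a common subsequence. Hence $j\geq n-\ell$.
\end{proof}

\section{An upper bound and a framework for the constructions}\label{sec:frame}

\subsection{The upper bound}

The next lemma is \cite[Theorem 1]{DLTX} without the restriction on $q$; see also~\cite{CZ}.

\begin{lemma}\label{upper}
A Reed-Solomon code of length $n$ and dimension $k$, with $2\leq k<n$, has $d\leq 2n-2k$.
\end{lemma}

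\begin{proof}
Take $f(x)=x$, and let $g$ be the polynomial of degree less than $k$ with $g(\alpha_{i+1})=\alpha_i$ for $1\leq i\leq k$. The words $\mathbf{c}_f$ and $\mathbf{c}_g$ differ in the second position, and both contain $(\alpha_1,\dots,\alpha_k)$. Now apply Lemma~\ref{lcs}.
\end{proof}

\subsection{Reciprocals as evaluation points}

Let $R$ be $\Z$ or $\F_p[t]$, and let $a\mapsto\bar a$ be a ring homomorphism from $R$ to $\F_q$. For a set $A\subset R$, a \emph{difference} means an element $a-b$ with $a,b\in A$ and $a\neq b$. Put
\[
P(A)=\{(a_1-a_2)(a_3-a_4)\,a_5a_6:\ a_1,\dots,a_6\in A\},
\]
where the $a_i$ need not be distinct.

\begin{lemma}\label{key}
Let $A$ be a set of $n\geq3$ nonzero elements of $R$ such that
\begin{itemize}
\item[(i)] no element of $A$ divides a product of four differences, and
\item[(ii)] the map $a\mapsto \bar a$ is injective on $P(A)$.
\end{itemize}
Then the elements $1/\bar a$, $a\in A$, are defined and distinct. Taken in any order, they give a $2$-dimensional Reed-Solomon code with $d=2n-4$.
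\end{lemma}

\begin{proof}
For $a\neq b$ in $A$, the elements $(a-b)^2ab$ and $0$ of $P(A)$ are different. By (ii), we get $\bar a\neq0$ and $\bar a\neq\bar b$.

By Lemmas~\ref{lcs} and~\ref{upper}, it remains to show that $f=g$ whenever $\mathbf{c}_f$ and $\mathbf{c}_g$ have a common subsequence of length $3$. So let $f,g$ have degree at most $1$, and suppose that
\[
f(1/\bar a)=g(1/\bar a'),\qquad f(1/\bar b)=g(1/\bar b'),\qquad f(1/\bar c)=g(1/\bar c'),
\]
where $a,b,c\in A$ are distinct and $a',b',c'\in A$ are distinct. If one of $f,g$ is constant, then the other takes that value three times, and $f=g$. Otherwise,
\[
\frac{(\bar a-\bar b)\,\bar c}{(\bar a-\bar c)\,\bar b}
=\frac{f(1/\bar b)-f(1/\bar a)}{f(1/\bar c)-f(1/\bar a)}
=\frac{g(1/\bar b')-g(1/\bar a')}{g(1/\bar c')-g(1/\bar a')}
=\frac{(\bar a'-\bar b')\,\bar c'}{(\bar a'-\bar c')\,\bar b'} .
\]
Clearing denominators and using (ii), we obtain in $R$ the identity
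\begin{equation}\label{identity}
(a-b)(a'-c')\,b'c=(a'-b')(a-c)\,bc' .
\end{equation}
Modulo $c$, this reads
\[
0\equiv(a'-b')(a-c)(b-c)(c'-c)\pmod{c}.
\]
The first three factors are differences, so (i) forces $c'=c$. Exchanging $b$ with $c$ and $b'$ with $c'$ only swaps the two sides of~\eqref{identity}, so $b'=b$ as well. Thus $f$ and $g$ agree at the two points $1/\bar b$ and $1/\bar c$, and $f=g$.
\end{proof}

\begin{rmk}
The proof never uses the order of the points. Taking $f=\delta x$ and $g=x+\gamma$, it shows that the evaluation set $S$ satisfies $|\delta S\cap(S+\gamma)|\leq2$ for all $(\delta,\gamma)\neq(1,0)$. This is the property from which (B) is deduced in~\cite{DLTX}.
\end{rmk}

\section{Reed-Solomon Codes from Reciprocals of a Short Interval}\label{sec:constr1}

Condition (i) holds when the elements of $A$ are large compared with their differences. Condition (ii) holds when they are small compared with the field. A short interval meets both requirements.

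\mainone*

\begin{proof}
(a) Apply Lemma~\ref{key} to $A=\{n^4+1,\dots,n^4+n\}\subset\Z$ and reduction modulo $p$. A product of four differences is nonzero and has absolute value less than $n^4$, which gives (i). Every element of $P(A)$ has absolute value at most $(n-1)^2(n^4+n)^2<n^{10}$. Any two of them therefore differ by less than $2n^{10}\leq p$, which gives (ii).

(b) Apply Lemma~\ref{key} to $A=\{t^{4m+1}+h_i:1\leq i\leq n\}\subset\F_p[t]$ and evaluation at $\theta$. A product of four differences is nonzero and has degree at most $4m$, which gives (i). Every element of $P(A)$ has degree at most $2m+2(4m+1)=10m+2$. This is less than the degree $s$ of $\theta$ over $\F_p$, which gives (ii).

Finally, let $q\geq4n^{20}$. If $s\leq2$, then $p\geq\sqrt q\geq2n^{10}$ and (a) applies. If $s\geq3$, put $m=\lfloor(s-3)/10\rfloor$. Then $10m+3\leq s\leq12(m+1)$, so $p^{m+1}\geq q^{1/12}\geq n$. Hence (b) applies, with the base-$p$ digits of $i-1$ as the coefficients of $h_i$.
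\end{proof}

\maincor*

\begin{proof}
Both $\lfloor\exp((\log q)^\epsilon)\rfloor$ and $\lfloor\sqrt{\log q}\rfloor$ tend to infinity and are $q^{o(1)}$. For large $q$, Theorem~\ref{main1} therefore gives codes of these lengths with $d=2n-4$. The inequality in (A) holds as soon as $2\epsilon n\geq4+C/\epsilon^2$. For the finitely many remaining $q$ in (B), take $n=3$ and any three points. Then $d=2=2n-4$ by Lemmas~\ref{lcs} and~\ref{upper}.
\end{proof}

\section{Longer Reed-Solomon Codes from Reciprocals of Primes}\label{sec:constr2}

A prime that divides a product divides one of its factors. For a set of primes, condition (i) therefore only asks that the elements be larger than a single difference. To count the available points, we use two classical estimates, both of which can be found in~\cite{Shoup}.
\begin{itemize}
\item For every integer $N\geq1$, the interval $(N,2N]$ contains more than $N/(3\log 2N)$ primes.
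\item For every integer $m\geq1$, there are at least $p^m/(2m)$ monic irreducible polynomials of degree $m$ over $\F_p$.
\end{itemize}

\maintwo*

\begin{proof}
(a) Since $n\geq3$, the hypothesis implies $p>8$. Put $N=\lfloor(p/8)^{1/4}\rfloor$. Then $N\geq p^{1/4}/4$ and $2N\leq p$, so $(N,2N]$ contains at least $n$ primes. Let $A\subset\Z$ consist of the first $n$ of them, and reduce modulo $p$. Every difference has absolute value less than $N$, so no prime in $A$ divides it, and (i) follows. Every element of $P(A)$ has absolute value less than $4N^4\leq p/2$, and (ii) follows. Lemma~\ref{key} gives the code.

(b) Put $m=\lfloor(s+1)/4\rfloor\geq1$. Then $m\geq(s-2)/4$ and $2m\leq s\leq2\log q$, so $p^m/(2m)\geq n$. Let $A\subset\F_p[t]$ consist of $n$ monic irreducible polynomials of degree $m$, and evaluate at an element $\theta$ with $\F_q=\F_p(\theta)$. Every difference has degree less than $m$, so no element of $A$ divides it, and (i) follows. Every element of $P(A)$ has degree at most $4m-2<s$, and (ii) follows. Lemma~\ref{key} gives the code.
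\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that reciprocals of a short interval, of integers or of polynomials, give $2$-dimensional Reed-Solomon codes of insdel distance $2n-4$. This proves both main theorems of~\cite{DLTX} by one elementary argument. Reciprocals of primes give longer codes by the same argument. Two questions remain.

\begin{enumerate}
\item Distance $2n-4$ requires $q=\Omega(n^3)$~\cite{CST1}, and this order is attained over cubic extensions~\cite{CST2,QZLL}. Over prime fields, Theorem~\ref{main2} needs $q$ of order $(n\log n)^4$. Can prime fields of size $O(n^3)$ be used?
\item In dimension $k\geq3$, a determinant of order $2k-1$ takes the place of Equation~\eqref{identity}; see~\cite{CST1}. Does a divisibility argument of the present kind give simple explicit codes in that setting?
\end{enumerate}

\end{document}
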